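\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarksopen=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\pr{\mathrm{pr}}
\def\H{\mathcal H}
\def\I{\mathcal I}

\begin{document}

\title[Coarse median but not quasi-isometrically median]{A coarse median graph of bounded valence which is not quasi-isometric to a median space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coarse median spaces are modelled on CAT(0) cube complexes, and the principal examples, among them hyperbolic groups and mapping class groups, are now known to be quasi-isometric to such complexes. We show that this is not a consequence of the axioms, even for geodesic spaces of finite rank and bounded geometry. We construct a graph of bounded valence which carries a coarse median of rank $4$ but is not quasi-isometric to any median metric space, of finite or infinite rank. In particular it is not quasi-isometric to a CAT(0) cube complex. The obstruction is a counting argument, which shows that a median model of the graph would contain arbitrarily many pairwise crossing families of walls, each of roughly unit width.
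\end{abstract}
\maketitle

\section{Introduction}

A coarse median space, in the sense of Bowditch \cite{Bow13}, is a metric space with a ternary operator which behaves on each finite set, up to bounded error, like the median of a CAT(0) cube complex. Niblo, Wright and Zhang \cite{NWZ} showed that it is enough for the operator to be coarsely Lipschitz and to satisfy the defining identities of a median algebra up to bounded error. The obvious way to produce such an operator is to pull it back along a quasi-isometry to a CAT(0) cube complex or, more generally, to a median metric space. The basic structural question about the theory is whether it describes any spaces other than these.

Some finiteness condition is needed to make the question interesting. The combinatorial horoball over a graph containing a sequence of expanders is hyperbolic, hence coarse median, but it does not coarsely embed in $L^1$, as every median metric space does \cite{CDH}. For geodesic spaces of finite rank and bounded geometry, however, the evidence has pointed the other way. Their asymptotic cones are bi-Lipschitz to median metric spaces \cite{Bow18,Zei}. In rank $1$ they are hyperbolic, and so are quasi-isometric to CAT(0) cube complexes by work of Haglund and Wise \cite{HW}, see also \cite{Pet}. In hierarchically hyperbolic spaces the hulls of finite sets are quasi-isometric to CAT(0) cube complexes \cite{BHS,BowHull}. Petyt \cite{Pet} proved the corresponding global statement for mapping class groups and all colourable hierarchically hyperbolic groups, and it has recently been established for Coxeter groups \cite{CCT}. Conversely, the obstructions to being quasi-isometric to a cube complex found by Haettel \cite{Hae} and by Munro and Petyt \cite{MP} rule out coarse medians as well, so they cannot tell the two classes apart.

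In this paper we show that the classes are different. \emph{There is a connected graph $X$ of bounded valence, carrying a coarse median of rank $4$, which is not quasi-isometric to any median metric space} (Theorem \ref{main}). No assumption is made on the rank of the median space, and the quasi-isometry is not required to respect medians. As far as we know this is the first geodesic coarse median space of bounded geometry shown not to be quasi-isometric to a CAT(0) cube complex. The reason is not a failure of embeddability, since $X$ embeds quasi-isometrically, by a quasi-morphism, in an infinite dimensional CAT(0) cube complex (Proposition \ref{embeds}). It has no such embedding in a median space of finite rank (Corollary \ref{noembed}).

The idea is as follows. Take a long segment with a branch growing from each of its edges, and let neighbouring branches span a quadrant. A wall which cuts the segment must also cut this chain of quadrants, so it is dragged along one of the branches. Now let every branch contain a segment with branches of its own, and so on for $N$ generations. Along a typical line of descent we find walls from a definite proportion of the generations, and they are forced to cross one another. In a median metric space this produces large cubes with short edges, which bounded geometry forbids. A coarse median need not see these cubes, because we are free to give each of them diameter $1$.

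The work lies in keeping both the rank and the valence bounded. For the rank we use many parallel branches, and allow two of them to cross only along a single line of descent. For the valence we spread the branches out over a product of two trees. This part of the construction is in the spirit of the classical recursive examples of triangle-free graphs with large chromatic number. It is indebted to Chepoi and Hagen \cite{CH}, who used Burling's families of boxes \cite{Bur} to build a CAT(0) cube complex of bounded valence which does not embed isometrically in a finite product of trees. To handle arbitrary quasi-isometries we use the uniqueness of Lipschitz medians on products of branching $\mathbb R$-trees, which Fioravanti and Sisto \cite{FS} extracted from work of Bowditch and applied to coarse medians on products.

Our graph is not a Cayley graph, and we do not settle the corresponding question for finitely generated groups. Nor do we know whether there are examples of rank $2$ or $3$.

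Section \ref{preliminaries} collects the background we need. In Section \ref{construction} we construct $X$ and show that it is coarse median. Section \ref{crossing} contains the counting argument for walls. In Section \ref{straight} we study trees which are locally close to being convex in a median metric space, and in Section \ref{conclusion} we use them to show that the counting argument applies to every quasi-isometry.

\section{Preliminaries}\label{preliminaries}

\subsection{Metrics and trees}

We write $p\sim_s q$ when $d(p,q)\leqslant s$. A map $f$ is a \emph{$K$-quasi-isometric embedding} if
\[
K^{-1}d(p,q)-K\leqslant d(fp,fq)\leqslant Kd(p,q)+K
\]
for all $p,q$, and a \emph{$K$-quasi-isometry} if moreover every point of the target is within $K$ of the image. A connected graph is identified with its vertex set, equipped with the path metric. Finite products carry the maximum metric.

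We call a simplicial tree \emph{bushy} if it is locally finite and every vertex has valence at least $3$. The nearest point retraction of a tree onto a subtree $\sigma$ is denoted by $\pr_\sigma$. It is $1$-Lipschitz and preserves medians.

For words $u,u'$ we write $u\preceq u'$ if $u$ is a prefix of $u'$, and we call two words \emph{comparable} if one is a prefix of the other. Throughout, $T$ is the bushy tree of finite words in the alphabet $\{0,1,2\}$, rooted at the empty word $o$. The words with prefix $u$ form a bushy subtree $uT$.

\subsection{Median algebras and median metric spaces}\label{medalg}

We refer to \cite{BowBook,CDH} for the facts in this subsection. A \emph{median algebra} is a set with a symmetric ternary operator $m$ such that
\[
m(a,a,b)=a\quad\text{and}\quad m(m(a,b,c),b,e)=m(a,b,m(c,b,e)).
\]
The \emph{interval} $[a,b]$ is the image of the map $p\mapsto m(a,b,p)$, which is a retraction and preserves medians. The interval is a distributive lattice under $p\wedge q=m(a,p,q)$ and $p\vee q=m(b,p,q)$. A subset is \emph{convex} if it contains the interval between any two of its points. Finitely many pairwise intersecting convex sets have a common point (the \emph{Helly property}), and finite sets generate finite subalgebras.

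A \emph{halfspace} is a non-empty proper convex subset with convex complement, and a \emph{wall} is a pair of complementary halfspaces. Two halfspaces \emph{cross} if the four intersections formed from them and their complements are non-empty. The \emph{rank} is the supremum of the $n$ for which $\{0,1\}^n$ is a subalgebra, or equivalently for which there are $n$ pairwise crossing halfspaces.

A metric space is \emph{median} if for all $p_1,p_2,p_3$ there is a unique point $q=m(p_1,p_2,p_3)$ with $d(p_i,q)+d(q,p_j)=d(p_i,p_j)$ for $i\neq j$. This makes it a median algebra, in which $[a,b]$ consists of the points metrically between $a$ and $b$. The operator $m$ is $1$-Lipschitz in each variable, and $m(a,b,p)\in[p,c]$ for every $c\in[a,b]$. The graphs which are median are exactly the $1$-skeleta of CAT(0) cube complexes \cite{Che}.

Let $\Omega$ be a finite median metric space, and let $\H(p,q)$ denote the set of halfspaces which contain $q$ but not $p$. There are positive weights $\nu$ on the halfspaces, equal on complementary ones, such that
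\[
d(p,q)=\nu(\H(p,q))\quad\text{for all }p,q\in\Omega.
\]
A non-empty convex set $P\subseteq\Omega$ has a unique point $g$ nearest to a given point $p$, called the \emph{gate} of $p$. It lies in $[p,q]$ for every $q\in P$, so each halfspace in $\H(p,g)$ contains $P$.

An $\mathbb R$-tree is \emph{furry} if the complement of each point has at least three components. Fioravanti and Sisto deduce the following from \cite[Proposition 4.8]{Bow18}.

\begin{prop}[{\cite[Proposition 4.1]{FS}}]\label{furry}
On a finite product of furry $\mathbb R$-trees, the only Lipschitz median operator is the coordinatewise one.
\end{prop}

\subsection{Coarse median spaces}

A map from a set with a ternary operator to a metric space with a ternary operator is an \emph{$s$-quasi-morphism} if it commutes with the operators up to an error of at most $s$.

\begin{defn}[\cite{Bow13}]
A \emph{coarse median space} is a metric space $(X,d)$ with a symmetric ternary operator $\mu$, satisfying $\mu(a,a,b)=a$, such that:
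\begin{itemize}
\item[(C1)] $d(\mu(a,b,c),\mu(a',b,c))$ is bounded by an affine function of $d(a,a')$;
\item[(C2)] for some function $H$, every finite set $A\subseteq X$ lies in the $H(|A|)$-neighbourhood of the image of an $H(|A|)$-quasi-morphism from a finite median algebra.
\end{itemize}
It has \emph{rank at most $n$} if, for some $H$, these algebras can be taken to have rank at most $n$.
\end{defn}

Writing $[a,b]=\{\mu(a,b,p):p\in X\}$, we have the following criterion.

\begin{thm}[{\cite[Theorem 4.11]{NWZ}}]\label{rankcrit}
A coarse median space has rank at most $n$ if and only if for each $\lambda>0$ there is a constant $C$ with this property: if $e_1,\ldots,e_{n+1}\in[a,b]$ and $\mu(e_i,a,e_j)\sim_\lambda a$ whenever $i\neq j$, then $e_i\sim_C a$ for some $i$.
\end{thm}

\section{A coarse median graph of bounded valence}\label{construction}

In this section we define a graph $X$ with a ternary operator $\mu$, and prove the following.

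\begin{thm}\label{iscoarsemedian}
The graph $X$ is connected and has bounded valence, and $(X,d,\mu)$ is a coarse median space of rank $4$.
\end{thm}

\subsection{Nodes and galleries}

Fix an integer $N\geqslant2$ and put $L=N^4$. Let $J_0$ consist of the empty word, and define
\[
J_{n+1}=\{(s,a)\,b\ :\ 1\leqslant s\leqslant L,\ a,b\in J_n\}.
\]
Here the pair $(s,a)$ is regarded as a single letter, so the elements of $J_n$ are words of length $n$.

Let $V_N$ be the finite set of all prefixes of words in $J_N$. We call its elements \emph{nodes}. The empty word is the \emph{root}, the words in $J_N$ are the \emph{leaves}, and a leaf is \emph{below} each of its proper prefixes. The node $v(s,a)$ is a \emph{child} of its \emph{parent} $v$. It has \emph{position} $s$ and \emph{label} $a$, and it is called odd or even according to the parity of $s$. If the leaf $j$ is below $v$, then $s_v(j)$ denotes the position of the child of $v$ which is a prefix of $j$.

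\begin{defn}
Let $v$ be a node of length $N-n-1$ and let $a,b\in J_n$. The corresponding \emph{gallery at $v$} is the sequence of leaves $j_1,\ldots,j_L$ given by
\[
j_s=v\,(s,a)\,b\quad(s\text{ odd}),\qquad j_s=v\,(s,b)\,a\quad(s\text{ even}).
\]
Consecutive terms of a gallery are called \emph{partners}. Two nodes are \emph{compatible} if they are comparable, or if they are prefixes of two partners.
\end{defn}

The galleries at $v$ partition the leaves below $v$. If two partners pass through the children $c$ and $c'$ of $v$, then the first of them is $c$ followed by the label of $c'$.

\begin{lem}\label{three}
No three nodes are pairwise compatible and pairwise incomparable.
\end{lem}

\begin{proof}
Suppose there are three such nodes, and let $v$ be their longest common prefix. Two of them which pass through different children of $v$ do so at consecutive positions. Hence two of the three pass through the same child $c$, and the third passes through another child $c'$. The first two are then prefixes of the word $c$ followed by the label of $c'$, so they are comparable.
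\end{proof}

\subsection{Addresses}

For each $n$, give the elements $j\in J_n$ distinct binary names $\bar\jmath$ of a common length. We define maps $\xi,\eta\colon J_n\to T$ recursively. On $J_0$ both take the value $o$, and for $j=(s,a)b$ we set
\[
\begin{array}{lll}
\xi(j)=\xi(a)\,1\,\xi(b)\,\bar\jmath,&\quad\eta(j)=\eta(b)\,0\,\bar\jmath&\quad\text{if $s$ is odd,}\\[2pt]
\xi(j)=\xi(b)\,0\,\bar\jmath,&\quad\eta(j)=\eta(a)\,1\,\eta(b)\,\bar\jmath&\quad\text{if $s$ is even.}
\end{array}
\]
Each node $v$ now receives an \emph{address} $(x_v,y_v)\in T\times T$. The root of $V_N$ has address $(1^N0,o)$, and the child $v(s,a)$ has address
\[
(x_v\,\xi(a)\,1,\ y_v)\ \text{ if $s$ is odd},\qquad (x_v,\ y_v\,\eta(a)\,1)\ \text{ if $s$ is even}.
\]

\begin{lem}\label{codes}
The following statements hold, as do their analogues for $\eta$ and $y$.
\begin{enumerate}
\item If $j,j'\in J_n$ are distinct, then $\xi(j)$ and $\xi(j')$ are incomparable.
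\item If $v\preceq w$ are nodes and $va=wb$ is a leaf, then $x_w\xi(b)\preceq x_v\xi(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) we use induction on $n$. Suppose that $\xi(j)$ and $\xi(j')$ are comparable. Each begins with a word in $\xi(J_{n-1})$, and by induction these words agree. So do the next letters, and if this letter is $1$ then so do the words in $\xi(J_{n-1})$ which follow it. Hence the names of $j$ and $j'$ agree.

For (2) it is enough to treat the case where $w$ is a child of $v$, and this is immediate from the definitions.
\end{proof}

Let $V$ be the disjoint union of the sets $V_N$ for $N\geqslant 2$, where nodes of different $V_N$ are declared to be incomparable and incompatible. A node $v\in V$ is \emph{available} at $(x,y)\in T\times T$ if $x_v\preceq x$ and $y_v\preceq y$. Prefixes of available nodes are available, and at most one root is available at any $(x,y)$.

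For a leaf $j\in V_N$, let $V(j)$ be the set of nodes obtained from prefixes of $j$ by replacing letters $(s,a)$ with letters $(s',a)$, where $s'\equiv s \pmod 2$. Note that any two compatible nodes of $V(j)$ are comparable.

\begin{lem}\label{available}
Let $(x,y)\in T\times T$ and $v\in V$.
\begin{enumerate}
\item In each position, at most one child of $v$ is available at $(x,y)$.
\item At most four nodes available at $(x,y)$ are compatible with $v$, incomparable with $v$, and children of prefixes of $v$.
\item If $j\in V_N$ is a leaf with $1^N0\,\xi(j)\preceq x$ and $\eta(j)\preceq y$, then the set of nodes available at $(x,y)$ is $V(j)$.
\item Any two partners are both available at some point of $T\times T$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Lemma \ref{codes}(1).

For (2), let $w(s,a)$ be an odd node of this kind. Then $v$ passes through an even child $c$ of $w$, at position $s\pm1$, and $v$ is a prefix of the leaf $ca$. Availability gives $x_c\xi(a)=x_w\xi(a)\preceq x$. Suppose that $w'(s',a')$ is another odd node of this kind, with $w'$ longer than $w$. Then $c\preceq w'$, and $v$ passes through an even child $c'$ of $w'$, so we may write $ca=c'b$. Lemma \ref{codes}(2), applied to $c\preceq w'$, shows that $x_{w'}\xi(b)0\preceq x$. On the other hand $x_{w'}\xi(a')1\preceq x$, and this contradicts Lemma \ref{codes}(1). So all the odd nodes of this kind have the same parent, and by (1) there are at most two of them. The same argument with $y$ applies to the even ones.

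For (3), write $j=w(s,a)b$, and suppose that $s$ is odd, the other case being symmetric. By Lemma \ref{codes}(2) we have $x_w\xi(a)1\preceq x$ and $y_w\eta(b)0\preceq y$. Every node of $V(j)$ with the same length as $w$ has the same address as $w$. Its available children are therefore exactly the odd ones with label $a$. The claim follows by induction on the length.

For (4), let the partners be $j=w(s,a)b$ and $j'=w(s',b)a$, with $s$ odd. Lemma \ref{codes}(2) gives $x_{j'}\preceq x_w\xi(a)\preceq x_j$ and $y_j\preceq y_w\eta(b)\preceq y_{j'}$. Thus both are available at $(x_j,y_{j'})$.
\end{proof}

\subsection{The graphs $Q$ and $X$}

For $s\geqslant0$ put $\gamma(s)=0^{s+2}\in T$. Consider a point $p$ of $T\times T\times T^V$, with coordinates $x(p)$, $y(p)$ and $t_v(p)$ for $v\in V$. We say that $v$ is \emph{active} at $p$ if $t_v(p)\neq o$.

\begin{defn}
Let $Q$ be the set of points $p$ such that:
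\begin{itemize}
\item[(Q1)] every active node is available at $(x(p),y(p))$;
\item[(Q2)] if $v$ has an active child in position $s$, then $t_v(p)\in\{\gamma(s-1),\gamma(s)\}$;
\item[(Q3)] any two active nodes are compatible.
\end{itemize}
We make $Q$ a graph by joining distinct points which are at distance at most $1$ in every coordinate.
\end{defn}

By (Q2), prefixes of active nodes are active. Call an active node \emph{terminal} if it has no active child. By Lemma \ref{three}, a point has at most two terminal nodes. Since each $\gamma(s)$ has length at least $2$, we also have:
\begin{itemize}
\item[($*$)] If $p,p'$ are adjacent and $v$ is active at $p$ but not at $p'$, then $t_v(p)$ has length $1$, the node $v$ is terminal at $p$, and the parent of $v$, if there is one, is active at both points.
\end{itemize}

\begin{lem}\label{Qmedian}
The graph $Q$ is connected and is closed under the coordinatewise median $m$. The map $m\colon Q^3\to Q$ is $1$-Lipschitz for the maximum metric.
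\end{lem}

\begin{proof}
Deleting the last letter of $t_v$, for a terminal node $v$, preserves (Q1)--(Q3). After finitely many such moves no node is active, and then $x$ and $y$ may be varied freely. So $Q$ is connected.

A node which is active at $m(p_1,p_2,p_3)$ is active at two of the $p_i$. This gives (Q1) and (Q2), since these conditions confine coordinates to subtrees of $T$. It also gives (Q3), since two nodes which are active at the median are both active at some $p_i$.

In a tree, moving each of three points by at most $1$ moves their median by at most $1$. Indeed, if two edges separated the old median from the new one, then one of the three points would have crossed both edges. The last assertion follows.
\end{proof}

Call two points of $Q$ \emph{equivalent} if they have the same coordinates $x$ and $y$, the same active nodes, and the same coordinate $t_v$ for each terminal node $v$. By (Q2), distinct equivalent points are adjacent. Each equivalence class $a$ has a preferred representative $\hat a$, in which $t_v=\gamma(s)$ whenever $s$ is the least position of an active child of $v$.

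\begin{defn}
The vertices of $X$ are the equivalence classes in $Q$, and distinct classes are joined if they contain adjacent points. We define $\mu(a,b,c)$ to be the class of $m(\hat a,\hat b,\hat c)$.
\end{defn}

The quotient map $Q\to X$ has fibres of diameter at most $1$. It is therefore a quasi-isometry, and by Lemma \ref{Qmedian} it is a $1$-quasi-morphism.

A \emph{meeting point} of two partners is a point of $Q$ at which both are active. Meeting points exist. Indeed, if the partners are $j_s$ and $j_{s+1}$ in a gallery at $v$, then we can satisfy (Q1) by Lemma \ref{available}(4), and the two conditions which (Q2) imposes on $t_v$ are both met by $\gamma(s)$.

\subsection{Proof of Theorem \ref{iscoarsemedian}}

\emph{Valence.} Fix a class $a$, let $p\in a$, and let $p'$ be adjacent to $p$. The class $a$ determines each coordinate of $p$ up to two possibilities, so it determines each coordinate of $p'$ up to ten. The class of $p'$ is specified by its active nodes together with at most four coordinates. Hence it suffices to fix $(x(p'),y(p'))$ and to bound the number of possibilities for the set of nodes active at $p'$.

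Let $A$ be the set of nodes active at both points. By ($*$) it is obtained from the active nodes of $p$ by deleting terminal ones, so there are at most four possibilities for $A$. Again by ($*$), there are at most two further nodes $z$ active at $p'$, and each is either a root or a child of some $w\in A$. Only one root is available. The set $A$ has at most two maximal elements. If $w$ is one of them, then $t_w(p')$ leaves two possibilities for the position of $z$, and the position determines $z$ by Lemma \ref{available}(1). Otherwise $w$ is a proper prefix of a maximal element $v$, and $z$ is compatible and incomparable with $v$. Then Lemma \ref{available}(2) leaves four possibilities for each $v$. Thus the valence of $X$ is bounded.

\emph{The coarse median.} By Lemma \ref{Qmedian}, $(Q,m)$ is a median algebra satisfying (C1), so it is a coarse median space. Conditions (C1) and (C2) and the rank transfer along the quotient map $Q\to X$, so it remains to show that $Q$ has rank $4$ as a coarse median space.

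\emph{Rank.} Let $e_1,\ldots,e_5\in[a,b]\subseteq Q$, and suppose that $e_i\wedge e_k\sim_\lambda a$ for $i\neq k$. Let $a'$ be the join of all these meets, and put $e_i'=e_i\vee a'$. Then $a'\sim_\lambda a$ and $e_i'\sim_\lambda e_i$ by Lemma \ref{Qmedian}, while $e_i'\wedge e_k'=a'$ by distributivity. In each coordinate the lattice operations are the minimum and maximum along a segment of $T$. So in each coordinate at most one of the $e_i'$ differs from $a'$.

Suppose that every $e_i'$ differs from $a'$ by at least $2$ in some coordinate. These five coordinates are distinct, so after renumbering the first three have the form $t_{v_1},t_{v_2},t_{v_3}$. Taking joins, we obtain points of $Q$ realising all eight combinations of the values $t_{v_i}\in\{t_{v_i}(a'),t_{v_i}(e'_i)\}$. At one of them all three nodes are active, so by Lemma \ref{three} we may assume that $v_1$ is a proper prefix of $v_2$. There are now two points at which $v_2$ is active and whose values of $t_{v_1}$ are at least $2$ apart. This contradicts (Q2).

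Hence $e_i\sim_{2\lambda+1}a$ for some $i$, and the rank is at most $4$ by Theorem \ref{rankcrit}. Finally, starting from a meeting point of partners $j,j'$ and appending arbitrary words to $x,y,t_j,t_{j'}$, we obtain an isometrically embedded subalgebra $T^4\subseteq Q$. By the same theorem the rank is exactly $4$. \qed

\subsection{An embedding in a cube complex}

The following observation is not needed later, but it shows how close $X$ is to being cubical.

\begin{prop}\label{embeds}
There is a quasi-isometric embedding of $X$ in a median graph which is also a quasi-morphism.
\end{prop}

\begin{proof}
Let $d_1$ be the sum of the coordinate distances on $Q$. This is a median metric inducing $m$. We have seen that any two points $p\neq q$ are joined by a path which changes one coordinate at a time. Its image under $m(p,q,\cdot)$ contains a point of $[p,q]$ at $d_1$-distance $1$ from $p$. By induction, $d_1$ is the path metric of a graph, and $d\leqslant d_1$.

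Consider the map $a\mapsto\hat a$ from $X$ to $(Q,d_1)$, which does not decrease distances. If $a$ and $b$ are adjacent, then $\hat a$ and $\hat b$ differ by at most $3$ in each coordinate. By ($*$) they differ only at $x$, at $y$, at nodes which are terminal for one of them, and at the parents of these nodes. So the map is bi-Lipschitz.

Let $p=m(\hat a,\hat b,\hat c)$. Then $p$ can differ from the preferred representative of its class only at nodes $v$ which have exactly one active child. This child is active at two of $\hat a,\hat b,\hat c$. Hence $t_v(p)$ takes the preferred value, unless $v$ has two active children at one of these three points. There are at most three such nodes, so the map is a $3$-quasi-morphism.
\end{proof}

\section{Galleries force walls to cross}\label{crossing}

We now isolate the configuration which cannot occur in a median space of bounded geometry.

\begin{defn}
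Let $M$ be a median metric space and let $D\geqslant1$ be an integer. Suppose that for each node $v\in V_N$ which is not a leaf we are given points $\alpha_v(0),\ldots,\alpha_v(L)\in M$, and points $\zeta_v^-(j),\zeta_v^+(j)\in M$ for all leaves $j$ below $v$. Say that $q$ \emph{lies over $s$ at $v$} if either $q=\alpha_v(s)$, or $q=\zeta_w^\pm(j)$ for some $w$ and some leaf $j$ below both $v$ and $w$ with $s_v(j)=s$. These data form a \emph{$D$-realisation of $V_N$} if, for every $v$:
\begin{itemize}
\item[(R1)] $\alpha_v\colon\{0,\ldots,L\}\to M$ is a $D$-quasi-isometric embedding;
\item[(R2)] $\zeta^+_v(j_s)=\zeta^-_v(j_{s+1})$ for every gallery $j_1,\ldots,j_L$ at $v$ and every $s<L$;
\item[(R3)] if $q$ lies over $s$ at $v$, then for all $s',s''$,
\[
m(\alpha_v(s'),\alpha_v(s''),q)\sim_D\alpha_v(m(s',s'',s)).
\]
\end{itemize}
\end{defn}

One should think of $\zeta_v^\pm(j)$ as the points at which a gallery enters and leaves the part of the space where $j$ is active.

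\begin{thm}\label{cubes}
For each $D$ there are a constant $C$ and infinitely many $N$ with the following property. If a median metric space $M$ contains a $D$-realisation of $V_N$, then its rank is at least $N/C$. Moreover $M$ contains points $e_I$, indexed by the subsets $I$ of a finite set $\I$ with $|\I|\geqslant N/C$, such that
\[
d(e_\emptyset,e_I)\leqslant C|I|\quad\text{and}\quad d(e_I,e_{I'})\geqslant C^{-1}|I\triangle I'|.
\]
\end{thm}

We will always obtain the points $\zeta_v^\pm(j)$ from a map $\varphi\colon Q\to M$ and a choice of one meeting point for each pair of partners. Given a gallery $j_1,\ldots,j_L$ at $v$, let $p_s$ be the chosen meeting point of $j_s$ and $j_{s+1}$, put $p_0=p_1$ and $p_L=p_{L-1}$, and define
\begin{equation}\label{zeta}
\zeta_v^-(j_s)=\varphi(p_{s-1}),\qquad\zeta_v^+(j_s)=\varphi(p_s).
\end{equation}
Then (R2) holds, and each $\zeta^\pm_v(j)$ is the image of a meeting point of $j$ with one of its partners.

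\begin{cor}\label{noembed}
No quasi-isometric embedding of $X$ in a median metric space of finite rank is a quasi-morphism.
\end{cor}

\begin{proof}
Such a map would give one defined on $Q$, say $\varphi$. Let $p_v(s)\in Q$ be a point at which $v$ is the only terminal node and $t_v=\gamma(s)$, the other coordinates being independent of $s$. These points form a geodesic. If a leaf $j$ with $s_v(j)=s$ is active at $q$, then $m(p_v(s'),p_v(s''),q)\sim_1p_v(m(s',s'',s))$ by (Q2), and the same holds for $q=p_v(s)$. So the maps $\alpha_v=\varphi p_v$ and the points \eqref{zeta} form a $D$-realisation of $V_N$, with $D$ independent of $N$. This contradicts Theorem \ref{cubes}.
\end{proof}

For the rest of this section we put
\[
r=20D^2,\qquad C=16D^2r,\qquad n=24D^2rN,\qquad B=L/r.
\]
Since $L=N^4$, every sufficiently large multiple $N$ of $r$ satisfies
\begin{equation}\label{large}
B\geqslant n^3\quad\text{and}\quad D+4nNDr+n^2D\leqslant\frac{L}{4D}.
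\end{equation}
Fix such an $N$ and a $D$-realisation of $V_N$. We work in the finite subalgebra $\Omega\subseteq M$ generated by the points of the realisation.

\subsection{Halfspaces along a gallery}

Let $W_v=\H(\alpha_v(0),\alpha_v(L))$, so that $\nu(W_v)\geqslant L/D-D$.

\begin{lem}\label{errors}
Let $v$ be a node which is not a leaf.
\begin{enumerate}
\item If $q$ lies over $s$ at $v$, then the halfspaces in $W_v$ which contain exactly one of $q$ and $\alpha_v(s')$ have total weight at most $D(|s-s'|+2)$.
\item If $s\leqslant s'$, then the halfspaces in $W_v$ which contain $\alpha_v(s)$ but not $\alpha_v(s')$ have total weight at most $D$.
\end{enumerate}
\end{lem}

\begin{proof}
A halfspace in $W_v$ contains $q$ if and only if it contains the point $m(\alpha_v(0),\alpha_v(L),q)$. By (R3) and (R1) this point is within $D(|s-s'|+2)$ of $\alpha_v(s')$, which gives (1). A halfspace as in (2) contains $\alpha_v(s)$ but not $m(\alpha_v(0),\alpha_v(s'),\alpha_v(s))$, and these two points are $D$-close by (R3).
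\end{proof}

We divide the positions into $B$ \emph{blocks} of length $r$, and write $\beta_v(j)=\lceil s_v(j)/r\rceil$ for the block of a leaf $j$ below $v$. For $1\leqslant\beta\leqslant B$ define
\begin{align*}
U_v(\beta)&=W_v\cap\H\big(\alpha_v(\beta r-r),\alpha_v(\beta r)\big),\\
S_v(j)&=U_v(\beta_v(j))\cap\H\big(\zeta_v^-(j),\zeta_v^+(j)\big).
\end{align*}
By (R1) we have $\nu(U_v(\beta))\leqslant d(\alpha_v(\beta r-r),\alpha_v(\beta r))\leqslant 2Dr$.

\begin{lem}\label{dragged}
Let $j_1,\ldots,j_L$ be a gallery at $v$ and let $\beta$ be a block. Apart from a set of weight at most $5D$, every halfspace in $U_v(\beta)$ belongs to $S_v(j_s)$ for some position $s$ in the block $\beta$.
\end{lem}

\begin{proof}
By Lemma \ref{errors}(1), apart from a set of weight at most $3D+2D$, every halfspace in $U_v(\beta)$ contains $\zeta_v^+(j_{\beta r})$ but not $\zeta_v^-(j_{\beta r-r+1})$. Now apply (R2).
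\end{proof}

\subsection{Random leaves}

Choose a leaf $j$ uniformly at random, and for $0\leqslant l<N$ let $v_l$ be its prefix of length $l$. We abbreviate the subscript $v_l$ to $l$. Next, for each $l$, choose $n$ leaves below $v_l$ uniformly and independently. We call them the \emph{witnesses of level $l$}. Conditionally on $v_l$, the leaf $j$ and these witnesses are independent and identically distributed.

The \emph{test points} of a witness $i$ of level $l$ are the points $\zeta_k^\pm(i)$ with $k<l$. They lie over $s_l(i)$ at $v_l$. We say that $h\in W_l$ \emph{sorts at $\beta$} if, for every witness $i$ of level $l$, it contains all the test points of $i$ when $\beta_l(i)\geqslant\beta$, and none of them when $\beta_l(i)<\beta$. Let $G_l$ be the set of halfspaces in $S_l(j)$ which sort at $\beta_l(j)$.

\begin{lem}\label{sorting}
The expectation of $\nu(G_l)$ is at least $1/(2D)$.
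\end{lem}

\begin{proof}
Condition on $v_l$ and on the witnesses of level $l$. Call a block \emph{marked} if it equals $\beta_l(i)$ for one of these witnesses $i$. Let $E$ be the set of $h\in W_l$ such that either
\begin{itemize}
\item $h$ contains exactly one of $q$ and $\alpha_l(\beta_l(i)r)$, for some test point $q$ of some witness $i$; or
\item $h$ contains $\alpha_l(\beta r)$ but not $\alpha_l(\beta'r)$, for some marked blocks $\beta<\beta'$.
\end{itemize}
There are at most $2nN$ test points, so $\nu(E)\leqslant4nNDr+n^2D$ by Lemma \ref{errors}.

Let $h\in W_l\setminus E$. Let $\beta^-$ be the largest marked block with $\alpha_l(\beta^-r)\notin h$, or $0$ if there is none. Let $\beta^+$ be the smallest marked block with $\alpha_l(\beta^+r)\in h$, or $B$ if there is none. Then $\beta^-<\beta^+$, and $h$ contains $\alpha_l(\beta^+r)$ but not $\alpha_l(\beta^-r)$. So $h\in U_l(\beta)$ for some $\beta$ with $\beta^-<\beta\leqslant\beta^+$, and $h$ sorts at this $\beta$.

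Now fix a gallery $j_1,\ldots,j_L$ at $v_l$. By Lemma \ref{dragged} and \eqref{large},
\[
\sum_{s=1}^L\nu\{h\in S_l(j_s): h\text{ sorts at }\beta_l(j_s)\}\geqslant\nu(W_l)-\nu(E)-5DB\geqslant\frac{L}{2D}.
\]
The galleries at $v_l$ partition the leaves below $v_l$, and $j$ is uniformly distributed among these leaves. The lemma follows.
\end{proof}

For $k<l$, we say that $h\in S_k(j)$ is \emph{confirmed at level $l$} if there are witnesses $i,i'$ of level $l$ such that
\[
h\in S_k(i)\cap S_k(i')\quad\text{and}\quad\beta_l(i)<\beta_l(j)<\beta_l(i').
\]

\begin{lem}\label{confirming}
For $k<l$, the expected weight of the set of halfspaces in $S_k(j)$ which are not confirmed at level $l$ is at most $1/(4DN)$.
\end{lem}

\begin{proof}
Condition on $v_l$. As $k<l$, this determines the set $U=U_k(\beta_k(j))$, which contains $S_k(j)$. Fix $h\in U$, and consider the $n+1$ leaves consisting of $j$ and the witnesses of level $l$. The probability that two of them have the same value of $\beta_l$ is at most $n^2/B\leqslant1/n$.

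Suppose that these values are distinct, and that $h$ lies in $S_k(j)$ but is not confirmed. Then, among those of the $n+1$ leaves $i$ for which $h\in S_k(i)$, the leaf $j$ has the least or the greatest value of $\beta_l$. At most two of the leaves have this property, so by symmetry this event has probability at most $2/(n+1)$. Summing over $h$, the expected weight is at most $3\nu(U)/n\leqslant6Dr/n=1/(4DN)$.
\end{proof}

\subsection{Proof of Theorem \ref{cubes}}

Let $F_k$ be the set of halfspaces in $G_k$ which are confirmed at every level $l>k$. By Lemmas \ref{sorting} and \ref{confirming}, the expectation of $\nu(F_k)$ is at least $1/(4D)$. Fix an outcome with $\sum_k\nu(F_k)\geqslant N/(4D)$, and let $\I$ be the set of $k$ for which $\nu(F_k)\geqslant1/(8D)$. Since $\nu(F_k)\leqslant2Dr$ for all $k$, we have $|\I|\geqslant N/C$.

Let $h\in F_k$ and $h'\in F_l$ with $k<l$, and let $i,i'$ confirm $h$ at level $l$. Since $h'$ sorts at $\beta_l(j)$, it contains both of the points $\zeta_k^\pm(i')$ and neither of the points $\zeta_k^\pm(i)$. On the other hand $h$ contains exactly one point from each of these pairs. Thus $h$ and $h'$ cross, and in particular the rank of $M$ is at least $|\I|$.

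For $k\in\I$, let $P_k^+$ be the intersection of the halfspaces in $F_k$, and let $P_k^-$ be the intersection of their complements. As $F_k\subseteq U_k(\beta_k(j))$, these convex sets are non-empty and
\begin{equation}\label{width}
d(P_k^-,P_k^+)\leqslant2Dr.
\end{equation}
By the previous paragraph and the Helly property, $\bigcap_{k\in\I}P_k^{\epsilon_k}$ is non-empty for every choice of signs $\epsilon_k$. Put $P^-=\bigcap_{k\in\I}P_k^-$ and $P_I^+=\bigcap_{k\in I}P_k^+$, with $P^+_\emptyset=\Omega$. Choose $e\in P^-$ as close as possible to $P^+_{\I}$, and let $e_I$ be the gate of $e$ in $P_I^+$. Then $e_\emptyset=e$, and $e$ is the gate of $e_\I$ in $P^-$.

If $l\in\I\setminus I$, then $P_l^-$ contains $e$ and meets $P_I^+$, so it contains $e_I$. Hence the halfspaces of $F_k$ separate $e_I$ from $e_{I'}$ whenever $k\in I\triangle I'$. Different families $F_k$ define different walls, so $d(e_I,e_{I'})\geqslant|I\triangle I'|/(8D)$.

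Finally let $h\in\H(e,e_I)$. Then $h$ contains $P_I^+$. In particular it contains $e_\I$ but not $e$, so it is disjoint from $P^-$. By the Helly property, $h$ is disjoint from some $P_l^-$ and contains some $P_k^+$ with $k\in I$. These two sets meet unless $l=k$, so $h$ separates $P^-_k$ from $P^+_k$. Now \eqref{width} gives $d(e,e_I)\leqslant2Dr|I|$. \qed

\section{Projections to straight trees}\label{straight}

We want to produce realisations from a quasi-isometry which is not assumed to respect medians. Asymptotic cones give control with a sublinear error, while (R3) demands a bounded one. In this section we bridge the gap.

\subsection{Local rigidity of products}

\begin{lem}\label{local}
Given $K\geqslant1$ and $\varepsilon>0$, there is an integer $R\geqslant1/\varepsilon$ with the following property. Let $\Pi$ be a product of at most four bushy trees, and let $F\colon\Pi\to M$ be a $K$-quasi-isometric embedding in a median metric space. Suppose that $a\in\Pi$, and that the ball of radius $R^2$ about $Fa$ lies in the $K$-neighbourhood of $F(\Pi)$. Then, whenever $d(a,b)\leqslant2R$, the Hausdorff distance between $[Fa,Fb]$ and $F[a,b]$ is at most $\varepsilon R$.
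\end{lem}

\begin{proof}
Otherwise choose a counterexample for each large $R$. Divide the metrics by $R$, and take ultralimits based at $a$ and $Fa$. We obtain a product $\Pi_\omega$ of furry $\mathbb R$-trees, a space $M_\omega$ with a Lipschitz median operator, and a bi-Lipschitz map $F_\omega\colon\Pi_\omega\to M_\omega$. The hypothesis on balls makes $F_\omega$ surjective. By Proposition \ref{furry} it preserves medians, so $[F_\omega a_\omega,F_\omega b_\omega]=F_\omega[a_\omega,b_\omega]$. These two sets are the ultralimits of the uniformly bounded sets $[Fa,Fb]$ and $F[a,b]$, whose rescaled Hausdorff distances exceed $\varepsilon$. This is a contradiction.
\end{proof}

\subsection{Straight trees}

Fix $K\geqslant 1$, $\delta\geqslant1$ and an integer $R$. We write $p\approx q$ if $d(p,q)$ is at most $\delta$ times a constant depending only on $K$. Only finitely many such constants occur in the rest of the paper, and we assume that $R/\delta$ is large compared with all of them and with $K$.

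\begin{defn}
A map $f$ from a bushy tree $\tau$ to a median metric space $M$ is \emph{straight} if it is a $K$-quasi-isometric embedding and the Hausdorff distance between $[fa,fb]$ and $f[a,b]$ is at most $\delta$ whenever $d(a,b)\leqslant2R$. A \emph{projection} for $f$ is a map $\pi\colon M\to\tau$ such that $f\pi p$ is a point of $f(\tau)$ nearest to $p$.
\end{defn}

Projections exist because $\tau$ is locally finite. By the \emph{step from $a$ towards $b$} in a tree we mean the vertex $c\in[a,b]$ with $d(a,c)=\min\{R,d(a,b)\}$. If $c\approx a$ then $c=b$, and so $b\approx a$.

The first part of the next lemma is a median version of the familiar local-to-global argument for geodesics in hyperbolic spaces.

\begin{lem}\label{projection}
Let $f\colon\tau\to M$ be straight, with projection $\pi$. Then:
\begin{enumerate}
\item $m(fa,fb,p)\approx f(m(a,b,\pi p))$ whenever $d(a,b)\leqslant R$;
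\item $\pi fa\approx a$, and $p\approx q$ implies $\pi p\approx\pi q$;
\item $\pi m(p_1,p_2,p_3)\approx m(\pi p_1,\pi p_2,\pi p_3)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $p$, and write $\ell(a)=d(p,fa)$ and $|ab|=d(fa,fb)$. Suppose that $d(a,b)\leqslant2R$, and choose $g\in[a,b]$ with $fg\sim_\delta m(fa,fb,p)$. For $c\in[a,b]$ the point $fc$ is $\delta$-close to $[fa,fb]$, and therefore
\begin{equation}\label{local estimates}
|ab|\geqslant|ac|+|cb|-2\delta,\qquad\ell(c)\geqslant\ell(g)+|gc|-4\delta.
\end{equation}

\emph{Claim.} If $c\in[\pi p,b]$ and $d(c,b)\leqslant R$, then $\ell(b)\geqslant\ell(c)+|cb|-16\delta$.

We use induction on $d(\pi p,c)$. Let $a$ be the step from $c$ towards $\pi p$, and choose $g\in[a,b]$ as above. If $g\in[a,c]$, then \eqref{local estimates} gives
\[
\ell(b)\geqslant\ell(g)+|gc|+|cb|-6\delta\geqslant\ell(c)+|cb|-6\delta.
\]
So assume that $g\in[c,b]$. In the same way,
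\[
\ell(a)\geqslant\ell(g)+|gc|+|ca|-6\delta\geqslant\ell(c)+|ca|-6\delta.
\]
If $a\neq\pi p$ then $d(a,c)=R$, and by induction $\ell(c)\geqslant\ell(a)+|ac|-16\delta$. This gives $|ac|\leqslant11\delta$, which is impossible as $R/\delta$ is large. Hence $a=\pi p$. Then $\ell(a)\leqslant\ell(g)$, so $|gc|\leqslant6\delta$, and
\[
\ell(b)\geqslant\ell(g)+|gb|-4\delta\geqslant\ell(c)+|cb|-16\delta.
\]
This proves the claim.

For (1), choose $g\in[a,b]$ as above and put $c=m(a,b,\pi p)$. Then $c\in[\pi p,g]$, so $\ell(g)\geqslant\ell(c)+|cg|-16\delta$. Together with \eqref{local estimates} this yields $|cg|\leqslant10\delta$, as required.

The first statement in (2) holds because $f\pi fa=fa$. For the second, put $a=\pi p$ and let $c$ be the step from $a$ towards $\pi q$. By (1),
\[
fa\approx m(fa,fc,p)\approx m(fa,fc,q)\approx fc,
\]
so $c\approx a$.

For (3), put $q=m(p_1,p_2,p_3)$ and $a=m(\pi p_1,\pi p_2,\pi p_3)$, and let $c$ be the step from $a$ towards $\pi q$. For at least two values of $i$ we have $m(a,c,\pi p_i)=a$, and hence $m(fa,fc,p_i)\approx fa$. Since $m(fa,fc,\cdot)$ preserves medians, it follows that $fa\approx m(fa,fc,q)\approx fc$. So again $c\approx a$.
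\end{proof}

In the following lemma it is essential that the conclusion does not depend on the distance between the two maps.

\begin{lem}\label{comparison}
Let $f\colon\tau\to M$ and $f'\colon\tau'\to M$ be straight, with projections $\pi$ and $\pi'$. Suppose that $\sigma$ is a bushy subtree of both $\tau$ and $\tau'$, and that $d(fa,f'a)$ is bounded for $a\in\sigma$. Then $\pr_\sigma\pi p\approx\pr_\sigma\pi'p$ for all $p\in M$.
\end{lem}

\begin{proof}
Put $\theta=\pr_\sigma\pi$ and $\theta'=\pr_\sigma\pi'$. These maps satisfy the conclusions of Lemma \ref{projection} for the restrictions of $f$ and $f'$ to $\sigma$. Let $\psi=\theta'f\colon\sigma\to\sigma$. We first show that $\psi a\approx a$ for all $a\in\sigma$.

By the definition of a projection, $d(f'\pi'fa,f'a)\leqslant2d(fa,f'a)$. So the integer $d(a,\psi a)$ is bounded, and we choose $a$ at which it attains its maximum $\Delta$. Take $a_1,a_2,a_3$ in three different branches of $\sigma$ at $a$, each at distance greater than $\Delta$ from $a$. Then
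\[
m(a_1,a_2,a_3)=a=m(\psi a_1,\psi a_2,\psi a_3),
\]
so the point $q=m(fa_1,fa_2,fa_3)$ satisfies $\theta q\approx a\approx\theta'q$.

Choose $c\in\sigma$ with $d(a,c)=R$ and $a\in[c,\psi a]$. By Lemma \ref{projection}(1) we have $m(fa,fc,q)\approx fa$. Applying $\theta'$, we find that the vertex $e=m(\psi a,\psi c,a)$ satisfies $e\approx\psi a$. If $e\neq a$, then $[a,\psi c]$ and $[a,\psi a]$ start with the same edge, so
\[
d(c,\psi c)\geqslant R+d(a,e)=R+\Delta-d(e,\psi a)>\Delta,
\]
contrary to the choice of $a$. Thus $\psi a\approx e=a$. By maximality, $\psi b\approx b$ for every $b\in\sigma$.

Now let $p\in M$, put $b=\theta p$, and let $c$ be the step from $b$ towards $\theta'p$. Then $m(fb,fc,p)\approx fb$. Applying $\theta'$ gives $c=m(b,c,\theta'p)\approx b$, and hence $\theta'p\approx\theta p$.
\end{proof}

\section{The graph $X$ is not quasi-isometric to a median space}\label{conclusion}

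We can now prove our main result.

\begin{thm}\label{main}
There is a connected graph of bounded valence, carrying a coarse median of rank $4$, which is not quasi-isometric to any median metric space.
\end{thm}

The graph is $X$. To apply the previous section we need regions in which it looks like a product of bushy trees.

\subsection{Charts}

Let $j\in V_N$ be a leaf. Take a copy $T_v$ of $T$ for each $v\in V(j)$. Whenever $w\in V(j)$ is a child of $v$ in position $s$, identify the root of $T_w$ with $\gamma(s)\in T_v$. The result is a bushy tree $\tau_j$.

The \emph{leaf chart} of $j$ is the map $\iota\colon\tau_j\times T\times T\to Q$ defined as follows. For $t\in T_v$, the point $\iota(t,u,u')$ has
\[
x=1^N0\,\xi(j)\,u,\qquad y=\eta(j)\,u',\qquad t_v=t.
\]
It has $t_w=\gamma(s)$ whenever a child of $w$ in position $s$ is a prefix of $v$, and all its other coordinates are $o$. This respects the identifications, and it defines a point of $Q$ by Lemma \ref{available}(3).

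For each pair of partners $j,j'$, fix a meeting point with $t_j=t_{j'}=0$. The \emph{meeting chart} $\iota\colon T^4\to Q$ sends $(u_1,u_2,u_3,u_4)$ to the point obtained from it by appending these four words to $t_j$, $t_{j'}$, $x$ and $y$ respectively.

In either case, the \emph{depth} of a point in the domain of the chart is the least length of its coordinates in the factors $T$.

\begin{lem}\label{charts}
Let $\iota\colon\Pi\to Q$ be a chart. Then $\frac15d(a,b)\leqslant d(\iota a,\iota b)\leqslant d(a,b)$ for all $a,b\in\Pi$. If $a$ has depth $k$, then the ball of radius $k$ about $\iota a$ lies in the $1$-neighbourhood of $\iota(\Pi)$.
\end{lem}

\begin{proof}
Charts are $1$-Lipschitz, and so are the coordinate functions on $Q$. For the first assertion it therefore suffices to construct a $5$-Lipschitz map $\rho\colon Q\to\tau_j$ which recovers the first coordinate of the leaf chart. The nodes of $V(j)$ which are active at a point $p$ are pairwise comparable. Let $v$ be the longest of them, or the root if there is none, and put $\rho(p)=t_v(p)\in T_v$.

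Let $p'$ be adjacent to $p$, and let $w$ be the longest node of $V(j)$ active at both points, or the root if there is none. By ($*$), either $v=w$, or $v$ is a child of $w$ and $t_v(p)$ has length $1$. In both cases $\rho(p)$ is within $2$ of $t_w(p)\in T_w$, by (Q2). The same holds for $p'$, so $\rho(p)\sim_5\rho(p')$.

Now let $d(p,\iota a)\leqslant k$. For a leaf chart we have $1^N0\,\xi(j)\preceq x(p)$ and $\eta(j)\preceq y(p)$. So the active nodes of $p$ lie in $V(j)$, and are pairwise comparable. For a meeting chart both leaves are active at $p$, so by Lemma \ref{three} the active nodes are exactly their prefixes. In either case $p$ is equivalent to a point of $\iota(\Pi)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Theorem \ref{iscoarsemedian} it remains to rule out a quasi-isometry from $X$ to a median metric space $M$. Suppose that there is one, and let $\varphi\colon Q\to M$ be its composition with the quotient map. We will construct $D$-realisations of all the $V_N$, with $D$ independent of $N$.

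By Lemma \ref{charts} there is a constant $K$ such that, for every chart $\iota\colon\Pi\to Q$, the map $F=\varphi\iota$ is a $K$-quasi-isometric embedding with the following property:
\begin{itemize}
\item[($**$)] If $a\in\Pi$ has depth $k$, then the ball of radius $k/K-K$ about $Fa$ lies in the $K$-neighbourhood of $F(\Pi)$.
\end{itemize}
Choose $\varepsilon$ sufficiently small in terms of $K$, take $R$ from Lemma \ref{local}, and put $\delta=\varepsilon R$. Fix an integer $k\geqslant K(R^2+K)$. For each chart, let $\Pi'\subseteq\Pi$ be obtained by replacing every factor $T$ with $0^kT$. A \emph{fibre} of $\Pi'$ is a subset obtained by fixing all the coordinates but one. By ($**$) and Lemma \ref{local}, the restriction of $F$ to every fibre of $\Pi'$ is straight.

\emph{Step 1: Projections.} Let $j$ be a leaf, and consider its leaf chart. Choose one fibre of $\Pi'$ in each of the three directions. Their projections combine to give a map $\Phi_j\colon M\to\Pi'$, whose first coordinate we call $\pi_j\colon M\to\tau_j$. By Lemma \ref{projection}, the map $\Phi_j$ preserves the relation $\approx$, and it preserves medians up to $\approx$. Parallel fibres are at bounded distance, so their projections agree up to $\approx$ by Lemma \ref{comparison}. Using the fibres through a given point $b$, we deduce that
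\begin{equation}\label{inverse}
\Phi_jFb\approx b\quad\text{for all }b\in\Pi'.
\end{equation}

Suppose that $j$ and $j'$ are both below $v$. Then $T_v$ is a subtree of both $\tau_j$ and $\tau_{j'}$. On $T_v$ the two chosen fibres differ only in their fixed coordinates $(x,y)\in x_vT\times y_vT$, so they are at bounded distance in $Q$. Lemma \ref{comparison} gives
\begin{equation}\label{agree}
\pr_{T_v}\pi_jq\approx\pr_{T_v}\pi_{j'}q\quad\text{for all }q\in M.
\end{equation}

\emph{Step 2: Meeting points.} For partners $j,j'$, choose the meeting point $p$ whose four coordinates in the meeting chart are all $0^{k+R}$. Define the points $\zeta^\pm_v$ from these choices by \eqref{zeta}, so that (R2) holds.

Consider the fibre through $p$ along which $t_j$ varies. It is parametrised by the subtree $\sigma=0^{k+1}T$ of $T_j\subseteq\tau_j$. We claim that on $\sigma$ it is at bounded distance from the chosen fibre of the leaf chart of $j$. Indeed we can pass from one to the other, keeping $t_j$ fixed, by deactivating the nodes which are not prefixes of $j$, adjusting the coordinates of the proper prefixes of $j$, and moving $(x,y)$ inside $x_jT\times y_jT$. The same moves work for every value of $t_j$ in $\sigma$.

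Lemma \ref{comparison} now gives $\pr_\sigma\pi_j\varphi(p)\approx t_j(p)$. The vertex $t_j(p)$ is at distance $R$ from the root of $\sigma$, and $\sigma$ is attached to the rest of $\tau_j$ only at its root. Hence $\pi_j\varphi(p)\in\sigma$, and so $\pr_{T_v}\pi_j\varphi(p)=\gamma(s_v(j))$ whenever $j$ is below $v$. The same argument applies to $j'$. We conclude that, for every leaf $j$ below both $v$ and $w$,
\begin{equation}\label{position}
\pr_{T_v}\pi_j\zeta_w^\pm(j)=\gamma(s_v(j)).
\end{equation}

\emph{Step 3: The maps $\alpha_v$.} Let $v\in V_N$ be a node which is not a leaf, and choose a leaf $j$ below it. Using the leaf chart of $j$, define
\[
\alpha_v(s)=F(\gamma(s),u,u),\qquad 0\leqslant s\leqslant L,
\]
where $\gamma(s)\in T_v$ and $u$ is a very long word of zeros. Then (R1) holds for any $D\geqslant K$. If $q$ lies over $s$ at $v$, then $\pr_{T_v}\pi_jq\approx\gamma(s)$. This follows from \eqref{inverse} when $q=\alpha_v(s)$, and from \eqref{agree} and \eqref{position} otherwise.

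The point $z=m(\alpha_v(s'),\alpha_v(s''),q)$ is within $KL+K$ of $\alpha_v(s')$. So if $u$ is long enough in terms of $K$, $k$ and $L$, then ($**$) gives $z\sim_KFb$ for some $b\in\Pi'$. By Step 1,
\begin{align*}
b\approx\Phi_jz&\approx m\big((\gamma(s'),u,u),(\gamma(s''),u,u),\Phi_jq\big)\\
&=\big(m(\gamma(s'),\gamma(s''),\pr_{T_v}\pi_jq),u,u\big)\\
&\approx\big(\gamma(m(s',s'',s)),u,u\big).
\end{align*}
Hence $z\approx\alpha_v(m(s',s'',s))$. This is (R3), with a constant $D$ which depends only on $K$ and $\delta$.

\emph{Step 4: The contradiction.} Since $M$ is quasi-isometric to a graph of bounded valence, there is a constant $S>0$ such that the size of an $S$-separated subset of a ball in $M$ is bounded in terms of the radius. Let $C$ be given by Theorem \ref{cubes}, and fix an integer $\kappa\geqslant CS$. For infinitely many $N$, the set $\I$ in that theorem contains $\lfloor N/(C\kappa)\rfloor$ disjoint subsets $I$ of size $\kappa$. The corresponding points $e_I$ are $S$-separated and lie in a ball of radius $C\kappa$. For large $N$ this is impossible. \qed

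\begin{rem}
In particular $X$ is not quasi-isometric to any CAT(0) cube complex with its edge path metric. The same is true for the CAT(0) metric. Indeed a Euclidean unit cube of dimension $n\kappa$ has $n$ vertices at pairwise distance $\sqrt{2\kappa}$, so a CAT(0) cube complex quasi-isometric to $X$ would be finite dimensional. Its two metrics would then be quasi-isometric.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BHS} J.~Behrstock, M.~F.~Hagen and A.~Sisto. Quasiflats in hierarchically hyperbolic spaces. \emph{Duke Math. J.}, 170, 2021.

\bibitem{Bow13} B.~H.~Bowditch. Coarse median spaces and groups. \emph{Pacific J. Math.}, 261, 2013.

\bibitem{Bow18} B.~H.~Bowditch. Large-scale rigidity properties of the mapping class groups. \emph{Pacific J. Math.}, 293, 2018.

\bibitem{BowHull} B.~H.~Bowditch. Convex hulls in coarse median spaces. Preprint, University of Warwick.

\bibitem{BowBook} B.~H.~Bowditch. \emph{Median algebras}. Book manuscript, University of Warwick.

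\bibitem{Bur} J.~P.~Burling. \emph{On coloring problems of families of polytopes}. PhD thesis, University of Colorado, 1965.

\bibitem{CCT} C.~H.~Cashen, M.~Chu and J.~Tao. Hierarchical hyperbolicity of Coxeter groups. arXiv:2611.17426.

\bibitem{CDH} I.~Chatterji, C.~Dru\c{t}u and F.~Haglund. Kazhdan and Haagerup properties from the median viewpoint. \emph{Adv. Math.}, 225, 2010.

\bibitem{Che} V.~Chepoi. Graphs of some CAT(0) complexes. \emph{Adv. in Appl. Math.}, 24, 2000.

\bibitem{CH} V.~Chepoi and M.~F.~Hagen. On embeddings of CAT(0) cube complexes into products of trees via colouring hyperplanes. \emph{J. Combin. Theory Ser. B}, 103, 2013.

\bibitem{FS} E.~Fioravanti and A.~Sisto. On uniqueness of coarse median structures. arXiv:2502.13865.

\bibitem{Hae} T.~Haettel. Higher rank lattices are not coarse median. \emph{Algebr. Geom. Topol.}, 16, 2016.

\bibitem{HW} F.~Haglund and D.~T.~Wise. A combination theorem for special cube complexes. \emph{Ann. of Math.}, 176, 2012.

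\bibitem{MP} Z.~Munro and H.~Petyt. Coarse obstructions to cocompact cubulation. arXiv:2407.09275.

\bibitem{NWZ} G.~A.~Niblo, N.~Wright and J.~Zhang. A four point characterisation for coarse median spaces. \emph{Groups Geom. Dyn.}, 13, 2019. arXiv:1708.06960.

\bibitem{Pet} H.~Petyt. Mapping class groups are quasicubical. arXiv:2112.10681.

\bibitem{Zei} R.~Zeidler. Coarse median structures and homomorphisms from Kazhdan groups. \emph{Geom. Dedicata}, 180, 2016.

\end{thebibliography}

\end{document}
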